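# Complete causal identification for Lévy-driven SDEs with hidden coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokol and Hansen proved that the generator of a Lévy-driven stochastic differential equation determines its postintervention distributions. They asked what can be identified when some coordinates are unobserved. We prove two theorems. First, if the intervened coordinates have their own jumps, and the jump sizes are not confined to a lattice, then every postintervention distribution is determined by the law of the observed paths. The hidden confounding may be nonlinear and of any dimension, and no graph needs to be known. One-sided jumps suffice when there is also Brownian noise and the hidden influence on the drift is bounded. Second, when the observed coordinates have independent additive noises with nonzero Brownian parts, we give a necessary and sufficient graphical criterion for identifiability. It allows arbitrary feedback loops and feedback interventions, and can be checked in polynomial time.

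## 1. Introduction

Sokol and Hansen [1] define an intervention in an SDE by deleting one equation and substituting a prescribed value in the others. Their motivating problem is to predict gene knockouts from observational data. Their identifiability theorem needs the generator of the whole system, so in effect every relevant gene must be measured. They close by asking for analogues of the back-door and front-door criteria when some coordinates are unobserved and the graph has feedback loops.

### Previous results

For finitely many variables and an acyclic graph, the problem is solved. The algorithm of Tian and Pearl [2] is complete [3, 4], and it fails exactly when the graph contains a *hedge* [3, 5]. Bareinboim and Pearl [6] treat the case in which some experiments are available. Forré and Mooij [7] give a sound algorithm for cyclic structural models, which treats each feedback component as a unit. Discrete time series are studied in [8, 9].

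For nonlinear SDEs, the strongest results I know are those of Boeken and Mooij [10]. They prove a σ-separation Markov property and a do-calculus for Lipschitz SDEs, and a d-separation Markov property for additive Brownian noise. These give sufficient conditions for identification. Røysland et al. [11] give sufficient conditions for counting processes.

For linear SDEs there are identification results from stationary distributions [12, 13], including instrumental-variable conditions under hidden confounding [13]. Non-Gaussian noise is known to help under confounding in linear structural models [14]. In nonlinear time series, observed shocks identify weighted averages of causal effects [15].

### What is new

* **Theorem 1** shows that jumps remove the problem of hidden confounding. It identifies the entire postintervention path law of a nonlinear system, without an external instrument or knowledge of the graph.
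* **Theorem 2** decides identifiability for every mixed graph, every choice of Lévy measures and every query, in the additive-noise model of Section 2.2. To my knowledge, no complete criterion for nonlinear SDEs with hidden coordinates was known, even for Brownian noise.

The jump distributions enter the criterion in only one way: through whether or not they are supported on a lattice.

## 2. Results

A *system* is an SDE
$$dX_t=a(X_{t-})\,dZ_t$$
together with a set $O$ of observed coordinates. Here $a$ is Lipschitz, $Z$ is a Lévy process (one component may be $t$), and $X_0$ is independent of $Z$. Two systems with the same $O$ are *equivalent* if $(X^O_t)_{t\ge0}$ has the same law in both. Their coefficients, initial laws and numbers of hidden coordinates may differ.

A *policy* on $A\subset O$ is a map $\zeta:[0,\infty)\times\mathbb R^{O\setminus A}\to\mathbb R^A$ that is càdlàg in $t$ and Lipschitz in $x$, uniformly in $t$. The intervention $\mathrm{do}(\zeta)$ deletes the equations for $A$ and substitutes
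$$X^A_t=\zeta(t,X_t^{O\setminus A})$$
in the others. This is the definition of [1], with several targets and time dependence allowed. A knockout is $\zeta=0$.

A Lévy measure $\nu$ on $\mathbb R$ is *arithmetic* if it is supported on $h\mathbb Z$ for some $h>0$. In particular, $\nu=0$ is arithmetic. A function of the state is *saturating* if it is bounded on $\{|x^O|\le R\}$ for every $R$.

### 2.1 Identification without a graph

A coordinate $v\in O$ has *private jumps* with Lévy measure $\nu$ if the system can be written as
$$dX=a(X_-)\,dZ+e_v\,dN,$$
where $N$ is a Lévy process with triplet $(0,0,\nu)$, independent of $Z$, and row $v$ of $a$ multiplies only continuous components of $Z$. The jumps of $X^v$ are then exactly those of $N$.

It has *private additive noise* if, in addition,
$$dX^v=f(X)\,dt+\sigma\,dW+dN,\qquad \sigma>0, \tag{1}$$
where the Brownian motion $W$ is independent of all other noise and enters no other equation. The observed law determines $\nu$ and $\sigma$.

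**Theorem 1.** *Consider two equivalent systems and a set $A\subset O$. Suppose that each $v\in A$ has private jumps with a non-arithmetic Lévy measure $\nu_v$ in both systems, and that for each $v\in A$ one of the following holds:*

*(a) $\nu_v$ charges both half-lines;*

*(b) in both systems, $v$ has private additive noise and a saturating drift.*

*Then, for every policy $\zeta$ on $A$, the path law of $X^O$ under $\mathrm{do}(\zeta)$ is the same in the two systems.*

The other coordinates may have correlated, multiplicative or degenerate noise. The initial laws are arbitrary and may be stationary. Case (b) includes a gene with linear degradation, bounded regulation, Brownian fluctuations and exponentially distributed positive bursts at a constant rate. Its knockout is identified however many genes are unmeasured.

### 2.2 The complete criterion

Fix $O$, numbers $\sigma_v>0$ and Lévy measures $\nu_v$ for $v\in O$. Put
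$$J=\{v\in O:\nu_v\text{ is non-arithmetic}\}.$$
A *network* is a system of the form
$$
\begin{aligned}
dX^v&=f_v(X)\,dt+dL^v,\qquad L^v=\sigma_vW^v+N^v, && v\in O,\\
dX^h&=a_h(X_-)\,dZ^h, && h\in H.
\end{aligned}
$$
The process $N^v$ has triplet $(0,0,\nu_v)$. The set $H$ of hidden nodes is finite, and each hidden node may have any finite dimension. The processes $W^v,N^v,Z^h$ and the initial values of the nodes are mutually independent. If $v\in J$ and $\nu_v$ charges only one half-line, we require $f_v$ to be saturating.

The *signature* of [1] has an edge from node $i$ to node $j$ if the coefficient of $j$ depends on $x^i$. Let $H(v)$ be the set of hidden nodes with a directed path to $v$ whose nodes other than $v$ are all hidden. Write $H(S)=\bigcup_{v\in S}H(v)$. The *latent projection* of the signature has the following edges between distinct $v,w\in O$:

* $w\to v$ if the signature has an edge from $w$ into $\{v\}\cup H(v)$;
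* $w\leftrightarrow v$ if $H(v)\cap H(w)\ne\emptyset$.

Dependence of a node on its own past is unrestricted.

Let $G$ be any graph on $O$ with directed and bidirected edges. Cycles are allowed. Let $\mathcal M(G)$ be the class of networks whose latent projection is a subgraph of $G$. From now on, arrows refer to $G$. The *districts* of $S\subset O$ are the connected components of $S$ under the bidirected edges within $S$.

A *query* consists of targets $A\subset O$, a nonempty outcome set $Y\subset O\setminus A$, and input sets $I_a\subset O\setminus A$ for $a\in A$. A policy is *admissible* if each $\zeta_a$ depends only on $t$ and $x^{I_a}$. The query is *identifiable* if any two equivalent networks in $\mathcal M(G)$ give the same path law of $X^Y$ under every admissible policy.

For $w,v\notin A$, write $w\Rightarrow v$ if $w\to v$, or if $w\in I_a$ and $a\to v$ for some $a\in A$. Let $Y^*\subset O\setminus A$ consist of $Y$ and all nodes with a $\Rightarrow$-path to $Y$.

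A *hedge* is a pair $D\subsetneq F\subset O$ such that:

1. $D$ is a district of $Y^*$;
2. $F$ has exactly one district;
3. every node of $F\setminus D$ has a directed path to $D$ within $F$.

The hedge is *arithmetic* if $(F\setminus D)\cap J=\emptyset$.

**Theorem 2.** *A query is identifiable in $\mathcal M(G)$ if and only if it has no arithmetic hedge.*

*If it has one, non-identifiability is witnessed by two networks whose coefficients are smooth and bounded, with bounded derivatives of all orders. If all $I_a$ are empty, the witnessing policy is the knockout.*

**Deciding the criterion.** For each district $D$ of $Y^*$, start with $F=D\cup(O\setminus J)$ and alternate the following steps until $F$ stops changing:

* **(D)** Replace $F$ by its district containing $D$.
* **(An)** Replace $F$ by $D$ together with the nodes having a directed path to $D$ within $F$.

If $(D,F')$ is an arithmetic hedge, then $F'\subset F$ at every step. Conversely, a final set $F\ne D$ forms an arithmetic hedge with $D$. So the query is identifiable exactly when every run ends at $D$.

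### 2.3 Consequences

Every hedge satisfies
$$(F\setminus D)\cap A\neq\emptyset. \tag{2}$$
Otherwise condition 3 gives $F\subset Y^*$, and conditions 1 and 2 then give $F=D$.

**Diffusions.** If there are no jumps, the hedge criterion is necessary and sufficient on arbitrary cyclic graphs. This answers the question of [1] for diffusions with independent additive noise.

**Back-door and front-door criteria with feedback.** Let $A=\{a\}$, and suppose that no child of $a$ is joined to $a$ by a bidirected path. By (2) there is no hedge, so every query with target $a$ is identifiable. This extends the criterion of [2] to cyclic systems. It covers an unconfounded target, and also the front-door loop $a\to m\to y\to a$ with $a\leftrightarrow y$.

**The lattice condition in Theorem 1 is sharp.** Let $G$ contain all edges and let $Y=O\setminus A$. Then $(Y,Y\cup\{a\})$ is a hedge for each $a\in A$. Together with (2), this shows that the query is identifiable if and only if $A\subset J$. Jumps of sizes $1$ and $\sqrt2$ suffice, while jumps of all integer sizes do not.

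**Jumps away from the target can suffice.** Take $w\to a\to y$, $w\leftrightarrow a$ and $w\leftrightarrow y$, with $A=\{a\}$, $I_a=\emptyset$ and $Y=\{y\}$. The only hedge is $(\{y\},\{w,a,y\})$. The query is identifiable exactly when $w\in J$ or $a\in J$.

### Standard facts used

We use existence, uniqueness, the Markov property and continuity in probability with respect to the initial point for Lipschitz Lévy-driven SDEs [16, Ch. V]. We also use Girsanov's theorem and Brownian martingale representation [17, Ch. III]. The latter is used in this form: in the filtration generated by a Brownian motion and an independent initial σ-field, every martingale is its initial value plus a stochastic integral against that Brownian motion.

## 3. Proof of Theorem 1

Let $E$ be the disjoint union of the two state spaces. For $x\in E$, let $P_x$ be the law of the corresponding system started at $x$, and let $(P_t)$ be the transition semigroup.

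Call a finite signed measure $m$ on $E$ *null* if
$$\int m(dx)\,\mathbb E_x[\Phi(X^O)]=0$$
for all bounded measurable path functionals $\Phi$. Null measures form a vector space $\mathcal N$, as in the observability theory of nonlinear filtering [18]. They have total mass zero. Equivalence of the systems says that $\mu_1-\mu_2\in\mathcal N$, where $\mu_1,\mu_2$ are the initial laws.

We will show that resetting the coordinates in $A$ preserves $\mathcal N$. An intervention is then a limit of frequent resets.

**Lemma 3.** *(i) $\mathcal N$ is closed under weak convergence.*

*(ii) Let $m\in\mathcal N$, and let $\Psi$ be a functional of $(X^O_s)_{s\le t}$ with $\int|m|(dx)\,\mathbb E_x|\Psi|<\infty$. Then*
$$m^\Psi(dy)=\int m(dx)\,\mathbb E_x[\Psi;\,X_t\in dy]$$
*is null. In particular, $mP_t$ is null, and so is $\varphi(x^O)m$ for bounded measurable $\varphi$.*

*Proof.* Nullity can be tested on products $\prod_i\varphi_i(X^O_{t_i})$ with bounded continuous $\varphi_i$. Their expectations are bounded continuous functions of $x$. This proves (i).

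For (ii), the Markov property gives
$$\int m^\Psi(dy)\,\mathbb E_y[\Phi(X^O)]=\int m(dx)\,\mathbb E_x[\Psi\,\Phi(X^O_{t+\cdot})].$$
The right side vanishes for bounded $\Psi$, and hence for integrable $\Psi$ by truncation. ∎

Fix $v\in O$. Let $\tau_z m$ be the image of $m$ under $x\mapsto x+ze_v$, and put
$$\Gamma_v=\{z\in\mathbb R:\tau_z\mathcal N\subset\mathcal N\}.$$
This is an additive semigroup containing $0$. It is closed by Lemma 3(i).

We need one short-time estimate. Start the system at $x$ and add to coordinate $v$ a càdlàg forcing term $(k^t_s)_{s\le t}$, independent of the noise and bounded uniformly in $t$. Then
$$\sup_{s\le t}|X_s-x-k^t_se_v|\longrightarrow0\quad\text{in probability as }t\downarrow0. \tag{3}$$
Indeed, until this difference exceeds $1$, all integrands in the SDE are bounded by a constant. Integrals over $[0,t]$ of uniformly bounded integrands against a fixed Lévy process tend to zero uniformly in probability.

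**Lemma 4.** *If $v$ has private jumps with Lévy measure $\nu$ in both systems, then $\operatorname{supp}\nu\subset\Gamma_v$.*

*Proof.* Let $z\ne0$ be in the support. Let $B$ be a bounded open interval around $z$ whose closure avoids $0$. Consider the event that $X^v$ has exactly one jump with size in $B$ during $[0,t]$. Under every $P_x$ it has probability $t\nu(B)e^{-t\nu(B)}$. Let $\Psi_t$ be its indicator divided by this probability.

Conditionally on the event, the system is driven by the noise with its $B$-jumps removed, plus one independent jump. That jump occurs at a uniform time, and its size has law $\nu|_B/\nu(B)$. By (3),
$$m^{\Psi_t}\longrightarrow\frac1{\nu(B)}\int_B\tau_ym\;\nu(dy)\quad\text{weakly as }t\downarrow0.$$
For $m\in\mathcal N$, the limit is null by Lemma 3. Shrinking $B$ to $z$ shows that $\tau_zm$ is null. ∎

A fast Brownian displacement also moves $X^v$. Unlike a jump, it carries information about the hidden drift. The next lemma computes the resulting bias.

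Let $\mathcal N_c$ consist of the null measures carried by some set $\{|x^O|\le R\}$. By Lemma 3(ii), it is dense in $\mathcal N$ in total variation.

**Lemma 5.** *Suppose that $v$ has private additive noise (1) and a saturating drift in both systems. Regard the two drifts as one function $f$ on $E$, and put*
$$w_z(x)=\exp\Big(\sigma^{-2}\int_0^zf(x+\xi e_v)\,d\xi\Big).$$
*Then $\tau_z(w_zm)\in\mathcal N_c$ for all $m\in\mathcal N_c$ and $z\in\mathbb R$.*

*Proof.* The process $N$ is recovered from the jumps of $X^v$ as a limit of compensated sums. Hence
$$C_t=X^v_t-X^v_0-N_t=\int_0^tf(X_s)\,ds+\sigma W_t$$
is a functional of the observed path, and it is the same functional under every $P_x$.

Choose $R$ so that $m$ is carried by $\{|x^O|\le R-|z|-1\}$. Let $\chi_t$ be the indicator of $\sup_{s\le t}|X^O_s|\le R$, and set
$$
\begin{aligned}
\Psi_t&=\chi_t\exp\Big(\frac{zC_t}{\sigma^2t}-\frac{z^2}{2\sigma^2t}\Big)\\
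&=\Big[\chi_t\exp\Big(\frac{z}{\sigma^2t}\int_0^tf(X_s)\,ds\Big)\Big]\exp\Big(\frac{zW_t}{\sigma t}-\frac{z^2}{2\sigma^2t}\Big).
\end{aligned}
$$
By saturation, the bracket is bounded uniformly in $t$ and $x$. The last factor is the Cameron–Martin density that adds the forcing $k_s^t=zs/t$ to coordinate $v$. Under this change of measure, (3) shows that $\chi_t\to1$, that the bracket tends to $w_z(x)$, and that $X_t\to x+ze_v$, all in probability.

By bounded convergence, $m^{\Psi_t}\to\tau_z(w_zm)$ weakly. Lemma 3 completes the proof. ∎

**Lemma 6.** *We have $\Gamma_v=\mathbb R$ for every $v\in A$ in Theorem 1. The same holds if $v$ has private additive noise and zero drift in both systems, whatever its Lévy measure.*

*Proof.* If the drift is zero, then $w_z=1$, and the claim follows from Lemma 5.

In cases (a) and (b) it is enough to show that $\Gamma_v$ is a group. By Lemma 4, it is then a closed subgroup of $\mathbb R$ contained in no lattice, so it equals $\mathbb R$. Let $z\in\Gamma_v$ be nonzero.

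In case (a), choose $z'\in\Gamma_v$ of the opposite sign. For each $\varepsilon>0$, Dirichlet's approximation theorem gives integers $k\ge1$ and $l\ge0$ with $|kz+lz'|<\varepsilon$. Then $(k-1)z+lz'\in\Gamma_v$ lies within $\varepsilon$ of $-z$. Hence $-z\in\Gamma_v$.

In case (b), let $m\in\mathcal N_c$. Apply Lemma 5 with $-z$, and then apply $\tau_z$. This gives
$$w_{-z}m=\tau_z\tau_{-z}(w_{-z}m)\in\mathcal N_c.$$
By iteration, $p(w_{-z})m\in\mathcal N_c$ for every polynomial $p$.

By saturation, $w_{-z}$ takes values in a compact subinterval of $(0,\infty)$ on a set carrying $m$. On that interval, $u\mapsto1/u$ is a uniform limit of polynomials. Therefore $m/w_{-z}\in\mathcal N_c$. Applying Lemma 5 to this measure gives
$$\tau_{-z}m=\tau_{-z}\big(w_{-z}\cdot m/w_{-z}\big)\in\mathcal N.$$
By density, $-z\in\Gamma_v$. ∎

Theorem 1 follows from Lemma 6 and the next proposition.

**Proposition 7.** *If two systems are equivalent and $\Gamma_v=\mathbb R$ for all $v\in A$, then $X^O$ has the same law in both systems under every policy on $A$.*

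*Proof.* **Resets preserve nullity.** Let $m\in\mathcal N$, let $v\in A$, and let $u:\mathbb R^O\to\mathbb R$ be continuous. The image of $m$ under $x\mapsto x+u(x^O)e_v$ is the weak limit of the null measures
$$\sum_{|k|\le n^2}\tau_{k/n}\big(\mathbf 1\{k\le nu(x^O)<k+1\}\,m\big),$$
so it is null. Taking the coordinates of $A$ in turn shows that the reset $x^A\leftarrow\zeta(t,x^{O\setminus A})$ preserves $\mathcal N$.

Let $X^n$ follow the original SDE, with this reset applied at each time $k/n$, $k\ge0$. Consider the difference between the two systems of $\mathbb E\prod_i\varphi_i(X^{n,O}_{t_i})$. It is the total mass of a measure obtained from $\mu_1-\mu_2$ by finitely many resets, transitions and multiplications by observed functions. It is therefore zero. So $X^{n,O}$ has the same law in both systems.

**Convergence.** Work in either system. Let $V^n$ denote all coordinates of $X^n$ outside $A$, including the hidden ones. Let $V$ denote these coordinates under $\mathrm{do}(\zeta)$, driven by the same noise. We show that $\sup_{t\le T}|V^n_t-V_t|\to0$ in probability.

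We may assume that the initial value and the jumps of the noise are bounded. Truncating them changes the processes on $[0,T]$ only on an event of arbitrarily small probability, and that event does not depend on $n$. For predictable $U$ and $r\le t\le T$ we then have
$$\mathbb E\sup_{r\le s\le t}\Big|\int_r^sU\,dZ\Big|^2\le C\int_r^t\mathbb E|U_s|^2\,ds,$$
where $Z$ denotes the whole noise.

Write $t_n=\lfloor nt\rfloor/n$. The value $X^{n,A}_t$ equals $\zeta(t_n,V^n_{t_n})$ plus an increment of a stochastic integral. Linear growth and Gronwall's inequality therefore give
$$\sup_n\mathbb E\sup_{t\le T}|X^n_t|^2<\infty,\qquad \mathbb E|X^{n,A}_t-X^{n,A}_{t_n}|^2\le C/n.$$
Furthermore,
$$|X^{n,A}_t-\zeta(t,V_t)|\le|X^{n,A}_t-X^{n,A}_{t_n}|+C\sup_{s\le t}|V^n_s-V_s|+|\zeta(t_n,V_{t_n})-\zeta(t,V_t)|.$$
The last term tends to zero in $L^2(dt\otimes P)$, because $t\mapsto\zeta(t,V_t)$ is càdlàg and has a square-integrable supremum on $[0,T]$.

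Thus $\delta_n(t)=\mathbb E\sup_{s\le t}|V^n_s-V_s|^2$ satisfies
$$\delta_n(t)\le C\int_0^t\delta_n(s)\,ds+o(1)$$
uniformly for $t\le T$. Gronwall's inequality gives $\delta_n(T)\to0$. ∎

## 4. Proof of Theorem 2: sufficiency

Let $M_1,M_2\in\mathcal M(G)$ be equivalent. For a network $M$ and $S\subset O$, let $M^S$ be the network obtained by setting $f_v=0$ for all $v\in O\setminus S$. Call $S$ *good* if $M_1^S$ and $M_2^S$ are equivalent. The set $O$ is good by assumption.

The first two rules below are continuous-time versions of those of Tian and Pearl [2]. Factorizing a likelihood over nodes is familiar for counting processes [19, 11]. The third rule comes from Theorem 1. It lets jumps play the role that actual experiments play in [6].

**Lemma 8.**

1. *Suppose $S=S_1\sqcup S_2$ and there is no bidirected edge between $S_1$ and $S_2$. Then $S$ is good if and only if both $S_1$ and $S_2$ are good.*
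2. *If $S$ is good, $S_1\subset S$, and there is no directed edge from $S\setminus S_1$ to $S_1$, then $S_1$ is good.*
3. *If $S$ is good and $v\in S\cap J$, then $S\setminus\{v\}$ is good.*

*Proof of 1.* Let $M$ be either network, and work under $M^\emptyset$. Then $X^O=X_0^O+L^O$, and its law is the same for both networks. Its completed filtration $(\mathcal F^O_t)$ is generated by $X^O_0$, $W^O$ and $N^O$. Define the stochastic exponential
$$\Lambda^S=\mathcal E\Big(\sum_{v\in S}\int\sigma_v^{-1}f_v(X)\,dW^v\Big).$$

This is a martingale, and it is the density process of $M^S$. To see this, stop at the time $T_n$ when $\int\sum_{v\in S}f_v(X)^2dt$ reaches $n$. Novikov's criterion, Girsanov's theorem and uniqueness show that the reweighted process has the law of $M^S$ up to $T_n$. Hence $\mathbb E[\Lambda^S_t;T_n>t]$ is the probability of $\{T_n>t\}$ under $M^S$, which tends to $1$.

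The observed law of $M^S$ therefore has density process
$$Q^S_t=\mathbb E[\Lambda^S_t\mid\mathcal F^O_t]=\mathbb E[\Lambda^S_t\mid\mathcal F^O_\infty].$$
The second equality holds because future increments of $L^O$ are independent of the whole past. The set $S$ is good exactly when $Q^S$ is the same functional of $X^O$ in both networks.

*Factorization.* The variable $\Lambda_t^{S_i}$ is a function of $X^O$ and of the initial values and noises of $H(S_i)$. Since $H(S_1)\cap H(S_2)=\emptyset$, the variables $\Lambda^{S_1}_t$ and $\Lambda^{S_2}_t$ are conditionally independent given $\mathcal F^O_\infty$. Their product is $\Lambda^S_t$, so
$$Q^S=Q^{S_1}Q^{S_2}. \tag{4}$$
Thus $S$ is good if $S_1$ and $S_2$ are.

*Recovering the factors.* For any $B\subset O$, let $\mathcal K_t$ be generated by $(W^B_s)_{s\le t}$, all initial values, and the entire paths of all other noises. Define $\mathcal G_t$ in the same way, using only observed nodes.

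The process $\Lambda^B$ is a positive $\mathcal K$-local martingale with constant mean, hence a $\mathcal K$-martingale. We have $\mathcal F^O_t\subset\mathcal G_t\subset\mathcal F^O_\infty$ and $\mathcal G_t\subset\mathcal K_t$. Therefore $Q^B_t=\mathbb E[\Lambda^B_t\mid\mathcal G_t]$ is a strictly positive $\mathcal G$-martingale starting at $1$. Martingale representation gives
$$\log Q^B_t=\sum_{v\in B}\Big(\int_0^th^B_v\,dW^v-\frac12\int_0^t(h^B_v)^2\,ds\Big). \tag{5}$$
The integrands can be taken $\mathcal F^O$-predictable, since $\int h^B_v\,ds=[\log Q^B,W^v]$ is $\mathcal F^O$-adapted.

Take logarithms in (4), and then covariations with $W^v$. This gives $h^{S_i}_v=h^S_v$ for $v\in S_i$. By (5), $Q^S$ determines both factors. So $S_1$ and $S_2$ are good if $S$ is.

*Proof of 2.* Put $B=S\setminus S_1$. The nodes $(O\setminus B)\cup H(S_1)$ satisfy a closed system of equations, which is the same in $M^S$ and $M^{S_1}$. Thus $X^{O\setminus B}$ has the same law in these two networks. In $M^{S_1}$, the remaining observed part is $X^B_0+L^B$, and it is independent of $X^{O\setminus B}$. So the observed law of $M^S$ determines that of $M^{S_1}$.

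*Proof of 3.* By Theorem 1, $M_1^S$ and $M_2^S$ have the same observed law under $\mathrm{do}(X^v=\xi)$, for every deterministic càdlàg path $\xi$. In $M^{S\setminus\{v\}}$, the path $X^v=X^v_0+L^v$ is independent of all other noises and initial values. The observed law of this network is therefore the mixture of those postintervention laws over the law of $X^v_0+L^v$. The mixing law is the same for $M_1$ and $M_2$. ∎

Now suppose there is no arithmetic hedge, and let $D$ be a district of $Y^*$. By rule 3, $D\cup(O\setminus J)$ is good. Steps (D) and (An) preserve goodness, by rules 1 and 2. They end at $D$, so $D$ is good. Applying rule 1 to the union of the districts shows that $Y^*$ is good.

In the equivalent networks $M_1^{Y^*}$ and $M_2^{Y^*}$, every $a\in A$ has zero drift. By Lemma 6 and Proposition 7, their observed laws agree under every policy on $A$.

Finally, under an admissible policy, the nodes $Y^*\cup H(Y^*)$ satisfy a closed system, by the definition of $Y^*$. This system is the same in $M_i$ and $M_i^{Y^*}$. Hence $X^Y$ has the same postintervention law in $M_1$ and $M_2$. ∎

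## 5. Proof of Theorem 2: necessity

Let $(D,F)$ be an arithmetic hedge and put $K=F\setminus D$. By (2), $K\cap A\neq\emptyset$.

We use the parity idea of Shpitser and Pearl [3]. Their binary construction cannot be copied directly. Here every observed node carries Brownian noise, its entire path is seen, and other nodes can respond to it only through smooth coefficients. The key step is to let a child compute its parent's likelihood ratio exactly, using ordinary time integrals. This is where the lattice assumption enters.

All observed coordinates start at zero. We first specify the drifts in terms of time, hidden random constants and time integrals of observed paths. Drifts are zero wherever they are not specified. Section 5.5 turns this description into networks in $\mathcal M(G)$.

### 5.1 Tilted random variables

Let $\lambda$ be the uniform probability on $[-1,1]$. Let $\psi=(\psi_1,\dots,\psi_6)$ be the Legendre polynomials of degrees $1$ to $6$. Thus $\psi_1(\theta)=\theta$, $|\psi_j|\le1$, and the $\psi_j$ span the polynomials of degree at most $6$ with $\lambda$-mean zero.

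For $c\in\mathbb R^6$ with $|c|_1\le\frac12$, put
$$\lambda_c=(1+c\cdot\psi)\lambda.$$
To *draw from $\lambda_c$* means to take $q(c,u)$, where $q(c,\cdot)$ is the quantile function of $\lambda_c$ and $u$ is a new independent uniform variable on $[0,1]$. By the implicit function theorem, $q$ is smooth on a neighbourhood of $\{|c|_1\le\frac12\}\times[0,1]$.

### 5.2 A computable likelihood ratio

Fix $w\in K$ and a unit time interval $\Delta_w$. Write $\sigma=\sigma_w$. Choose $\omega>0$ such that $\nu_w$ is supported on $(2\pi/\omega)\mathbb Z$. Then $N^w_t$ is a compound Poisson process with jumps in this lattice, plus a term $bt$.

Let $\beta\not\equiv0$ be smooth and compactly supported in the interior of $\Delta_w$. For $\theta\in[-1,1]$, put
$$g_\theta(x)=\theta\cos\omega x+\theta^3\sin\omega x,\qquad \Phi_\theta(x)=\frac{\theta\sin\omega x-\theta^3\cos\omega x}{\omega},$$
so that $\Phi_\theta'=g_\theta$. For any càdlàg path $x$, define
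$$p_x(\theta)=-\frac1{\sigma^2}\int_{\Delta_w}\Big[\beta'\Phi_\theta+b\beta g_\theta+\tfrac12\sigma^2\beta g_\theta'+\tfrac12\beta^2g_\theta^2\Big]dt,$$
where $\beta,\beta'$ are evaluated at $t$ and the other functions at $x_t$. This is a polynomial in $\theta$ of degree at most $6$. Its coefficients are time integrals of smooth bounded functions of $(t,x_t)$. Define
$$\rho_w(x)=\frac{\int\psi\,e^{p_x}\,d\lambda}{\int e^{p_x}\,d\lambda}\in\mathbb R^6.$$

**Lemma 9.** *(i) The law of the solution of $dX=\beta(t)g_\theta(X)\,dt+dL^w$, $X_0=0$, has density $e^{p_x(\theta)}$ with respect to the law of $L^w$.*

*(ii) The coefficients of $p_x$ lie in a compact set that does not depend on $x$. On a neighbourhood of that set, $\rho_w$ is nonzero, and*
$$\gamma_w=\rho_w/|\rho_w|^2$$
*is a smooth function of the coefficients. In particular, $\gamma_w$ is bounded and $\gamma_w\cdot\rho_w=1$.*

*Proof.* (i) Under the reference law $X=L^w$, the Girsanov log-density is
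$$\sigma^{-1}\int\beta g_\theta(X)\,dW^w-\frac1{2\sigma^2}\int\beta^2g_\theta(X)^2\,dt.$$
Apply Itô's formula to $\beta(t)\Phi_\theta(X_t)$. The boundary terms vanish because $\beta$ has compact support. The jump terms vanish by periodicity. Thus
$$0=\sigma\int\beta g_\theta\,dW^w+\int\big(\beta'\Phi_\theta+b\beta g_\theta+\tfrac12\sigma^2\beta g'_\theta\big)\,dt.$$
Substitution proves (i).

(ii) The coefficients are uniformly bounded. Since $\cos^2+\sin^2=1$, the coefficients of $\theta^2$ and $\theta^6$ sum to the negative constant $-\int\beta^2dt/(2\sigma^2)$. Hence $p_x$ lies in a compact set of nonconstant polynomials.

For every nonconstant polynomial $p$ of degree at most $6$,
$$\int\Big(p-\int p\,d\lambda\Big)e^p\,d\lambda=\frac12\iint\big(p(\theta)-p(\theta')\big)\big(e^{p(\theta)}-e^{p(\theta')}\big)\,\lambda(d\theta)\lambda(d\theta')>0.$$
The polynomial $p-\int p\,d\lambda$ is a linear combination of the $\psi_j$. Therefore $\int\psi e^p\,d\lambda\ne0$, and smoothness of $\gamma_w$ follows. ∎

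Let $\Pi_w$ be the law of the process in (i) when $\theta$ is drawn from $\lambda$. If $\theta$ is drawn from $\lambda_c$ instead, the law is
$$(1+c\cdot\rho_w)\,\Pi_w. \tag{6}$$

### 5.3 First phase: equal observations, different interventions

For each $w\in K$, choose its successor on a shortest directed path to $D$ within $F$. For $v\in F$, let $K_v$ be the set of nodes whose successor is $v$. These sets partition $K$.

Assign disjoint unit intervals $\Delta_w\subset[0,|K|]$ to the nodes of $K$, so that $w$ comes before its successor whenever that successor is in $K$. In this subsection, paths are restricted to $[0,|K|]$.

For each $v\in F$, draw $\theta_v$ from $\lambda_{c_v}$, with $c_v$ specified below. Each $w\in K$ has the drift of Section 5.2, with parameter $\theta_w$, during $\Delta_w$. The variables $\theta_v$ for $v\in D$ are kept for the second phase. For $v\in D$, set $\Pi_v=\lambda$ and $\rho_v=\psi(\theta_v)$.

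The two networks differ only in the vectors $c_v$. Let $\eta>0$ be small, and write $\gamma[k]$ for the $k$th component of a vector $\gamma$.

**Network 1.** Choose a spanning tree of bidirected edges on $F$. For every tree edge $\ell$ and every multi-index $j=(j_w)\in\{1,\dots,6\}^K$, take an independent fair sign $\varepsilon_{\ell,j}$. Set $j_v=1$ for $v\in D$, and define
$$s_{v,j}=\prod_{\ell\ni v}\varepsilon_{\ell,j},\qquad c_v=\eta\sum_j s_{v,j}\Big(\prod_{w\in K_v}\gamma_w(X^w)[j_w]\Big)e_{j_v},\qquad v\in F.$$

**Network 2.** Choose a spanning tree of bidirected edges on $D$, with one independent fair sign per edge. Let $s_v$ be the product of the signs at $v$, with the empty product equal to $1$. Define
$$c_w=0\quad(w\in K),\qquad c_v=\eta^{|F|/|D|}s_ve_1\quad(v\in D).$$

In either network, condition on the signs and the uniform variables. By Girsanov's theorem and the calculation in Lemma 9, the paths $X^K$ have density $\prod_{w\in K}\exp p_{x^w}(\theta_w)$ with respect to the law of $L^K$. Each $c_v$ is a function of the signs and paths alone. We can therefore integrate out the uniform variables one at a time, as in (6).

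It follows that $(X^K,\theta_D)$ has density
$$\mathbb E_{\rm signs}\prod_{v\in F}(1+c_v\cdot\rho_v) \tag{7}$$
with respect to $\bigotimes_{v\in F}\Pi_v$.

Expand (7) in Network 1. A term chooses a subset $B\subset F$ and one multi-index for each node of $B$. Its expectation vanishes unless every sign occurs an even number of times. For this to happen, each tree edge must have either no endpoint in $B$, or both endpoints in $B$ with the same multi-index. Since the tree is connected, either $B=\emptyset$, or $B=F$ and all multi-indices agree. So (7) equals
$$
\begin{aligned}
1+\eta^{|F|}\sum_j\prod_{w\in K}\gamma_w[j_w]\rho_w[j_w]\prod_{v\in D}\theta_v
&=1+\eta^{|F|}\prod_{w\in K}(\gamma_w\cdot\rho_w)\prod_{v\in D}\theta_v\\
&=1+\eta^{|F|}\prod_{v\in D}\theta_v.
\end{aligned} \tag{8}
$$
The same expansion on the tree of $D$ gives (8) in Network 2. Thus $(X^K,\theta_D)$ has the same law in both networks. During this phase, the other observed coordinates are independent noises.

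Now intervene with $X^A=0$ during the first phase. The density of $(X^{K\setminus A},\theta_D)$ is given by (7) with the product restricted to $F\setminus A$, and with $\gamma_a$ evaluated at the zero path for $a\in K\cap A$.

Since $F\setminus A\ne F$, only $B=\emptyset$ survives in Network 1, and the density is $1$. Since $D\cap A=\emptyset$, the density in Network 2 is still (8). Under the intervention, therefore,
$$\mathbb E\prod_{v\in D}\theta_v=\begin{cases}0&\text{in Network 1},\\ \eta^{|F|}3^{-|D|}&\text{in Network 2}.\end{cases} \tag{9}$$

### 5.4 Second phase: carrying the difference to $Y$

This phase is identical in the two networks.

For $w\in Y^*\setminus Y$, let $n(w)$ be its successor on a shortest $\Rightarrow$-path to $Y$. Give the nodes $v\in Y^*$ disjoint intervals $\Delta'_v=[t_v,t_v+1)$ with $t_v>|K|$, so that $w$ comes before $n(w)$.

Let $\alpha_v^-,\alpha_v^0,\alpha_v^+$ be smooth probability densities supported inside the first, middle and last thirds of $\Delta'_v$. For $\omega_0\in(0,1]$, define
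$$\mathcal R_v(x)=\int\alpha_v^+(t)e^{i\omega_0x_t}dt\int\alpha_v^-(s)e^{-i\omega_0x_s}ds,\qquad k_v=\mathbb E\,\mathcal R_v(L^v).$$
As $\omega_0\to0$, every $k_v$ tends to $1$. Fix $\omega_0$ such that all $k_v$ are nonzero, and define the bounded functional
$$r_v(x)=\operatorname{Im}\big(\mathcal R_v(x)/k_v\big).$$

During $\Delta'_v$, node $v$ has drift $\vartheta_v\alpha_v^0(t)$. Here $\vartheta_v$ is drawn from $\lambda_{d_ve_1}$, where
$$d_v=\eta\,\bar\theta_v\prod_{w:\,n(w)=v}r_w,\qquad \bar\theta_v=\begin{cases}\theta_v,&v\in D,\\1,&v\notin D.\end{cases}$$
If $w\to v$, the factor $r_w$ is evaluated on $X^w$. Otherwise, choose $a\in A$ with $w\in I_a$ and $a\to v$, and evaluate $r_w$ on $X^a$.

All $\gamma_w$ and $r_w$ are bounded. We now fix $\eta$ small enough that $|c_v|_1\le\frac12$ and $|d_v|\le\frac12$ for all paths, in both networks.

Without intervention, the second phase applies the same mechanism in both networks to the first-phase observed paths, $\theta_D$ and new independent randomness. By (8), **the two networks are equivalent.**

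Define a policy by
$$\zeta_a(t,x)=\begin{cases}x^w,&t\in\Delta'_w\text{ and }w\in I_a\cap Y^*,\\0,&\text{otherwise.}\end{cases}$$
It is admissible and vanishes during the first phase. If all $I_a$ are empty, it is the knockout. Under this policy, every factor $r_w$ in $d_v$ equals $r_w(X^w)$.

We have $\mathcal R_v(X^v)=e^{i\omega_0\vartheta_v}\mathcal R_v(L^v)$, and $\mathcal R_v(L^v)$ depends only on increments within $\Delta'_v$. Let $\mathcal H_v$ be generated by $\theta_D$ and the observed paths before $t_v$. Then
$$\mathbb E[r_v(X^v)\mid\mathcal H_v]=\mathbb E[\sin\omega_0\vartheta_v\mid\mathcal H_v]=\kappa d_v,\qquad \kappa=\int\theta\sin(\omega_0\theta)\,\lambda(d\theta)>0.$$

Apply this identity to $\prod_{y\in Y}r_y(X^y)$, working from the last interval to the first. When we reach $v$, the factor $r_v$ occurs exactly once: either $v\in Y$, or it was introduced at the step for $n(v)$. All other factors present are $\mathcal H_v$-measurable. We obtain
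$$\mathbb E\prod_{y\in Y}r_y(X^y)=(\kappa\eta)^{|Y^*|}\,\mathbb E\prod_{v\in D}\theta_v.$$
By (9), **the postintervention laws of $X^Y$ differ.**

### 5.5 Realization as networks

For each tree edge $\ell$, introduce a constant hidden node $h_\ell$ whose initial value lists the signs on that edge.

For each $v\in O$, introduce a hidden node $h_v$. It contains a clock, the uniform variables used by $v$ as constant coordinates, and running versions of the time integrals needed to compute $c_v$ and $d_v$. Each running integral starts at zero and satisfies an equation
$$dU=\varphi(\text{clock},X^w)\,dt,$$
where $w\to v$ in $G$ and $\varphi$ is smooth and bounded with bounded derivatives. The initial values of the hidden nodes are independent.

The drift of $v$ depends only on $X^v$, on $h_v$, and on the nodes $h_\ell$ with $v\in\ell$. By the ordering of the intervals, each integral is complete before it is used.

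At the times when they are used, $\theta_v$ and $\vartheta_v$ are functions of hidden coordinates that range over a compact set. These functions are smooth near that set, by Section 5.1 and Lemma 9. Multiplying by cutoffs extends them to smooth compactly supported functions, without changing any process above. All coefficients are then autonomous, smooth and bounded, with bounded derivatives. In particular, all drifts are saturating.

Finally, $H(v)\subset\{h_v\}\cup\{h_\ell:v\in\ell\}$. The nodes $h_\ell$ have no parents, and $h_v$ reads only parents of $v$ in $G$. So both latent projections are subgraphs of $G$. This completes the proof of Theorem 2. ∎

## 6. Scope

The theorems concern the law of continuously observed paths. The proof of Theorem 1 uses rare events, and no rates of estimation are claimed.

As in the acyclic theory, completeness refers to all models compatible with the latent projection. Further knowledge, such as linearity or the absence of hidden mediators, defines a smaller class in which more may be identifiable. Theorem 2 does not cover correlated or state-dependent noise in the observed equations. Theorem 1 allows both, subject to its conditions on the targets.
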